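\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm I}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\bf Calder\'on--Zygmund estimates for the Monge--Amp\`ere equation}
\centerline{\bf in the Wiener space}

\vskip .1in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip .1cm

{\small
Let $T=I+\nabla\varphi$ be the optimal transportation of a probability measure $g\cdot\gamma$ to the standard Gaussian measure $\gamma$ on $\R^\infty$. We prove that the Hilbert--Schmidt norm of $D^2\varphi$ is bounded in $L^p(g\cdot\gamma)$ by a constant times the norm of $\nabla g/g$ precisely when $1<p<\infty$. For $p=1$ we obtain a weak type estimate. No pointwise bounds or convexity conditions are imposed on $g$. The Sobolev differentiability of $T$ and the change of variables formula, established by Bogachev and Kolesnikov for finite Fisher information, are extended to all densities in $W^{1,1}(\gamma)$.
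}

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^\infty$, let $H=l^2$ be its Cameron--Martin space with norm $|\cdot|$, and let $\mu=g\cdot\gamma$ be a probability measure. Feyel and \"Ust\"unel \cite{FU} showed that if $\mu$ can be transported to $\gamma$ at a finite cost $\int|x-y|^2$, then the optimal plan is unique and is given by a mapping $T=I+\nabla\varphi$. Formally, $\varphi$ solves the Monge--Amp\`ere equation
\begin{equation}\label{MA}
g={\det}_2(I+D^2\varphi)\exp\Bigl(\mathcal L\varphi-\frac12|\nabla\varphi|^2\Bigr),
\end{equation}
where $\mathcal L$ is the Ornstein--Uhlenbeck operator and $\det_2$ is the Fredholm--Carleman determinant. This determinant is defined for Hilbert--Schmidt perturbations of the identity, so the relevant norm of $D^2\varphi$ is $\|\cdot\|_{\HS}$.

We denote by $W^{p,r}(\gamma)$ the class of functions with $r$ derivatives in $L^p(\gamma)$. For a probability density $g\in W^{1,1}(\gamma)$ put
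$$
\I_p(g)=\int|\nabla g/g|^p\,d\mu .
$$
Then $\I_1(g)$ is always finite, and $\I_2(g)$ is the Fisher information.

A version of \eqref{MA} involving absolutely continuous parts of the derivatives was obtained in \cite{BK05}. In \cite{BK} Bogachev and Kolesnikov proved that if $\I_2(g)<\infty$, then $D^2\varphi$ exists in the Sobolev sense, $\int\|D^2\varphi\|_{\HS}^2\,d\mu\le \I_2(g)$, $\mathcal L\varphi\in L^1(\mu)$, and \eqref{MA} holds. Fang and Nolot \cite{FN} extended this $L^2$-theory to a class of uniformly log-concave targets; see also \cite{U}, \cite{CD}. For $p>2$ Kolesnikov \cite{K} estimated the second derivative in one fixed direction through first derivatives of $g$, and the operator norm of the Hessian through second derivatives of $g$. Gw\'o\'zd\'z \cite{Gw} obtained a dimension-free Lipschitz bound for $T^{-1}$ when $\log g$ is Lipschitz. These directional and operator bounds do not control the Hilbert--Schmidt norm. Here we determine all $p$ for which the estimate of \cite{BK} has an $L^p$-analog.

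Two conventions are needed when $\I_2(g)=\infty$. First, the cost may be infinite. We therefore define $T$ as the limit in $\mu$-measure of the optimal mappings for smooth finite-dimensional densities converging to $g$ in $L^1(\gamma)$. This limit exists, does not depend on the approximation, takes $\mu$ to $\gamma$, and is the optimal mapping whenever the cost is finite (Proposition \ref{limit}). We write $T=(T^1,T^2,\ldots)$ and $\nabla\varphi=T-I$; the function $\varphi$ itself is not used in infinite dimensions.

Second, derivatives have to be localized. As in \cite{BK}, a function $f$ has the Sobolev derivative $f_{x_i}\in L^1(\mu)$ if
\begin{equation}\label{sob}
\int f_{x_i}\xi\,d\mu=-\int f\,(\xi_{x_i}g+\xi g_{x_i}-x_i\xi g)\,d\gamma
\end{equation}
for all $\xi\in C_0^\infty(\R^n)$, $n\ge i$. We say that $D^2\varphi=(\varphi_{x_ix_j})$ exists in the \emph{local Sobolev sense} if, for all $\zeta\in C_0^\infty(\R^m)$ and $i\le m$, the function $\zeta(T^1,\ldots,T^m)$ has the Sobolev derivative $\sum_j(\partial_j\zeta)(T)(\delta_{ij}+\varphi_{x_ix_j})$ with respect to $x_i$.

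Our main result is as follows.

\begin{theorem}\label{main}
Let $g\in W^{1,1}(\gamma)$ be a probability density.

{\rm(i)} The derivative $D^2\varphi$ exists in the local Sobolev sense and
\begin{equation}\label{weak}
\mu\bigl(\|D^2\varphi\|_{\HS}>t\bigr)\le \frac Ct\int|\nabla g|\,d\gamma,\qquad t>0,
\end{equation}
with an absolute constant $C$. The series $\mathcal L\varphi=\sum_i(\varphi_{x_ix_i}-x_i\varphi_{x_i})$ converges in $\mu$-measure, and \eqref{MA} holds $\mu$-a.e.

{\rm(ii)} If $1<p<\infty$ and $\I_p(g)<\infty$, then
\begin{equation}\label{strong}
\bigl\|\,\|D^2\varphi\|_{\HS}\bigr\|_{L^p(\mu)}\le C_p\,\|\nabla g/g\|_{L^p(\mu)},
\end{equation}
where $C_p$ depends only on $p$. Moreover, $|\nabla\varphi|\in L^p(\mu)$, $\mathcal L\varphi\in L^{p/2}(\mu)$, and $\mathcal L\varphi$ is the divergence of $\nabla\varphi$:
\begin{equation}\label{div}
\int\chi\,\mathcal L\varphi\,d\mu=-\int\langle\nabla\varphi,\nabla\chi\rangle\,d\mu-\int\chi\langle\nabla\varphi,\nabla g\rangle\,d\gamma
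\end{equation}
for all $\chi=\xi\,\zeta(|\nabla\varphi|^2)$ with $\xi\in C_0^\infty(\R^n)$ and $\zeta\in C_0^\infty(\R)$, where $\nabla\chi$ is given by the chain rule.
\end{theorem}

For $p\ge2$ the cutoffs $\zeta$ can be removed by dominated convergence, so the case $p=2$ is the main theorem of \cite{BK}. We do not optimize the constants. The range of $p$ and the exponents, however, are sharp.

\begin{theorem}\label{sharp}
{\rm(i)} Estimate \eqref{strong} fails for $p=1$: there is a probability density $g\in W^{1,1}(\gamma)$ with $\|D^2\varphi\|_{\HS}\notin L^1(\mu)$.

{\rm(ii)} It fails for $p=\infty$: on $\R^d$ the constant $C_\infty$ must be at least $c\sqrt{\log d}$, where $c>0$ is absolute.

{\rm(iii)} In Theorem \ref{main}{\rm(ii)} neither the exponent $p$ for $D^2\varphi$ nor the exponent $p/2$ for $\mathcal L\varphi$ can be increased.
\end{theorem}

For $p<2$ we compare $T$ with the optimal mappings of better densities, using the computation from the transportation proof of the Pr\'ekopa--Leindler inequality (cf.\ \cite{Mc}). One of these densities solves an obstacle problem. The idea of replacing the Calder\'on--Zygmund decomposition by an obstacle problem is taken from the work of Ouyang, Spector and Stockdale \cite{OSS} on Riesz transforms. For the linear operator $D^2\mathcal L^{-1}$ a dimension-free weak type bound is proved in \cite{CCLZ}. For $p>2$ we integrate by parts as in \cite{K}, but give each eigenvalue of the Hessian a weight determined mainly by the smaller eigenvalues. This choice is modeled on Garsia's lemma for increasing processes \cite{Ga}.

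Sections 2--4 contain the finite-dimensional estimates. Theorem \ref{main} is proved in Section 5 and Theorem \ref{sharp} in Section 6. Standard facts about Gaussian measures can be found in \cite{B}.

\section{Finite-dimensional preliminaries}

In Sections 2--4, $\gamma$ is the standard Gaussian measure on $\R^d$ and $\varrho$ is its density. Constants $C$ are absolute and constants $C_p$ depend only on $p$.

Let $g>0$ be a probability density and let $T=\nabla\Phi$ take $\mu=g\cdot\gamma$ to $\gamma$, where $\Phi=|x|^2/2+\varphi$ is convex. Let $A=D_a^2\Phi$ be the Alexandroff Hessian. Set
$$
K=A-I,\qquad N=\|K\|_{\HS},\qquad w=\log g,\qquad \ell=\Tr K-\langle x,\nabla\varphi\rangle,
$$
$$
E=\frac12|\nabla\varphi|^2-\log{\det}_2A\ge0,\qquad
\Theta=N+|\nabla\varphi|+\frac{|\ell|}{1+|\nabla\varphi|}.
$$
Objects associated with a second density $\tilde g$ carry a tilde. By McCann's change of variables theorem \cite[Section 4]{Mc}, almost everywhere $A>0$ and
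\begin{equation}\label{eq}
g\varrho=\varrho(T)\det A,\qquad\text{that is,}\qquad \ell=w+E.
\end{equation}
In addition, every convex function $U$ on $\R^d$ satisfies
\begin{equation}\label{area}
\int\varrho(\nabla U)\det D_a^2U\,dx\le1,
\end{equation}
by the area formula and the injectivity of $\nabla U$ on the set $\{D_a^2U>0\}$.

\begin{lemma}\label{stab}
Let $g,\tilde g>0$ be probability densities and $0<\eps\le1$. Outside a set of $\mu$-measure at most $C\eps^{-2}\|\sqrt g-\sqrt{\tilde g}\|_{L^2(\gamma)}^2$ one has
$$
|w-\tilde w|\le\eps,\qquad |T-\tilde T|\le C\eps,\qquad \|A-\tilde A\|_{\HS}\le C\eps(1+\tilde N),
$$
$$
|\ell-\tilde\ell|\le C\eps(1+\tilde N+|\nabla\tilde\varphi|).
$$
\end{lemma}

\begin{proof}
Write $A=\tilde A^{1/2}(I+B)\tilde A^{1/2}$ and let $\kappa_j$ be the eigenvalues of $I+B$. By \eqref{eq}, inequality \eqref{area} for $U=(\Phi+\tilde\Phi)/2$ reads
$$
\int\sqrt{g\tilde g}\,e^S\,d\gamma\le1,\qquad S=\frac18|T-\tilde T|^2+\sum_j\log\frac{1+\kappa_j}{2\sqrt{\kappa_j}} .
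$$
Hence $\int\sqrt{g\tilde g}\,S\,d\gamma\le\frac12\|\sqrt g-\sqrt{\tilde g}\|^2_{L^2(\gamma)}$. Where $|w-\tilde w|>\eps$ we have $g\le C\eps^{-2}(\sqrt g-\sqrt{\tilde g})^2$, and elsewhere $g\le2\sqrt{g\tilde g}$. So $|w-\tilde w|\le\eps$ and $S\le\eps^2$ outside a set of the required measure. There $|T-\tilde T|\le C\eps$, $\kappa_j\ge1/C$ and $\|B\|_{\HS}\le C\eps$. This gives the bound for $A-\tilde A$. The bound for $\ell-\tilde\ell$ follows from \eqref{eq} and the identity
$$
\log{\det}_2\tilde A-\log{\det}_2A=\Tr(\tilde KB)-\log{\det}_2(I+B).
$$
\end{proof}

A probability density on $\R^d$ is called \emph{regular} if it is smooth, positive, and constant outside a compact set. For such a density $\Phi$ is smooth by Caffarelli's regularity theory (see \cite{CF}), and both $T$ and $T^{-1}$ are Lipschitz \cite[Theorems 3.2 and 1.1]{CFJ}. Equation \eqref{eq} is then uniformly elliptic, and the Evans--Krylov and Schauder estimates show that all derivatives of $\Phi$ grow at most polynomially. This justifies the integrations by parts below. From now until the end of Section 4, $g$ is regular.

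Let $\partial^iu=(A^{-1}\nabla u)_i$ be the derivatives in the variable $y=T(x)$. Put
$$
\delta\xi=\sum_i(\partial^i\xi_i-T^i\xi_i),\qquad Lu=\delta(\nabla u),\qquad \Gamma(u,v)=\langle A^{-1}\nabla u,\nabla v\rangle,
$$
and $\Gamma(u)=\Gamma(u,u)$. Gaussian integration by parts in $y$ gives $\int uLv\,d\mu=-\int\Gamma(u,v)\,d\mu$ and
\begin{equation}\label{iso}
\int\delta\xi\,\delta\eta\,d\mu=\int\Bigl(\langle\xi,\eta\rangle+\sum_{i,j}\partial^i\xi_j\,\partial^j\eta_i\Bigr)d\mu .
\end{equation}
For a matrix field $M$ let $\delta M$ be the vector with components $\delta(Me_k)$. Differentiating \eqref{eq}, we obtain
\begin{equation}\label{lin}
L\Phi_{x_k}=\delta(Ae_k)=w_{x_k}-x_k,\qquad L\varphi_{x_k}=\delta(Ke_k)=w_{x_k}+\varphi_{x_k}.
\end{equation}
If $\xi=\eta=Ae_k$ or $\xi=\eta=Ke_k$, then the sum in \eqref{iso} equals
$$Q_k=\|A^{-1/2}A_{x_k}A^{-1/2}\|_{\HS}^2.$$

The second assertion of the next lemma is contained in \cite{BK}.

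\begin{lemma}\label{L2}
One has $\int|\nabla\varphi|^pd\mu\le \I_p(g)$ for $p\ge2$, and $\int\Theta^2d\mu\le C\,\I_2(g)$. For $1\le p<\infty$,
\begin{equation}\label{poin}
\int\min(|g-1|,|g-1|^p)\,d\gamma\le C_p\I_p(g).
\end{equation}
\end{lemma}

\begin{proof}
The convexity of $|\cdot|^p$ gives $\sum_k\int|\nabla\varphi|^{p-2}\varphi_{x_k}L\varphi_{x_k}d\mu\le0$. The first assertion follows by \eqref{lin} and H\"older's inequality.

By \eqref{iso}, $\int N^2d\mu\le\int|\delta K|^2d\mu\le4\I_2(g)$. Let $\xi=\sqrt g\,\nabla\varphi/\sqrt{1+|\nabla\varphi|^2}$. Then
$$
\int(\operatorname{div}_\gamma\xi)^2d\gamma\le\int(|\xi|^2+\|D\xi\|_{\HS}^2)\,d\gamma\le C\,\I_2(g),
$$
and $\operatorname{div}_\gamma\xi$ differs from $\sqrt g\,\ell/\sqrt{1+|\nabla\varphi|^2}$ by at most $|\nabla\sqrt g|+\sqrt gN$. This proves the second assertion.

Finally, $u=g^{1/p}$ has norm $1$ in $L^p(\gamma)$. By the $L^p$-Poincar\'e inequality \cite{P}, $\|u-1\|_p\le2\|u-\int u\,d\gamma\|_p\le C_p\|\nabla u\|_p$. The integrand in \eqref{poin} is at most $C_p|u-1|^p$.
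\end{proof}

\section{Estimates for $p<2$}

Large and small values of $N$ are treated separately.

\begin{proposition}\label{large}
There is an absolute constant $C_0$ such that $\mu(\Theta>t)\le C\,\I_1(g)/t$ for $t\ge C_0$, and
$$
\int_{C_0}^\infty t^{p-1}\mu(\Theta>t)\,dt\le C_p\I_p(g),\qquad 1<p<2.
$$
\end{proposition}

\begin{proof}
Let $f=\sqrt g$, and let $\tilde g=\tilde f^2$ be regular. Outside the exceptional set of Lemma \ref{stab} with $\eps=1$ we have $g\le e\tilde g$ and $\Theta\le\frac12C_0(1+\tilde\Theta)$. Lemma \ref{L2} and Chebyshev's inequality give, for $0<\theta\le1$,
$$
\mu(\Theta>C_0/\theta)\le C\bigl(\|f-\tilde f\|_{L^2(\gamma)}^2+\theta^2\|\nabla\tilde f\|_{L^2(\gamma)}^2\bigr).
$$
By density this holds for all nonnegative $\tilde f\in W^{2,1}(\gamma)$ with $\|\tilde f\|_2=1$. After increasing $C$ we can drop the normalization, because the inequality is trivial when $\|f-\tilde f\|_2>1/2$.

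Following Maurey and Pisier \cite{P}, let $X_\theta=X\cos\theta+Y\sin\theta$, where $X,Y$ are independent with law $\gamma$. Take $\tilde f(x)=\mathbb Ef(x\cos\theta+Y\sin\theta)$. This operation multiplies the $k$th Hermite component of $f$ by $\cos^k\theta$, and $\theta^2k\cos^{2k}\theta\le2(1-\cos^k\theta)$. Therefore
\begin{equation}\label{mod}
\mu(\Theta>C_0/\theta)\le C\,\mathbb E|f(X_\theta)-f(X_0)|^2 .
\end{equation}
The expectation is at most $\mathbb E|g(X_\theta)-g(X_0)|\le\theta\,\I_1(g)$, which proves the first assertion.

For $1<p<2$ we need a Gaussian form of the estimate for powers of Sobolev functions (cf.\ \cite{Mi}). The process $u(\theta)=g(X_\theta)^{1/p}$ is stationary and periodic. By the Hardy--Littlewood theorem, $u^*=\sup_{0<\theta\le1}\theta^{-1}\int_0^\theta|u'|$ satisfies $\mathbb E(u^*)^p\le C_p\mathbb E|u'(0)|^p\le C_p\I_p(g)$. Since the pair $(X_0,X_\theta)$ is exchangeable, the expectation in \eqref{mod} equals
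$$
2\,\mathbb E\bigl(u(0)^{p/2}-u(\theta)^{p/2}\bigr)_+^2\le2\,\mathbb E\bigl[u(0)^{p-2}\min(u(0),\theta u^*)^2\bigr].
$$
The integral of the right side against $\theta^{-1-p}d\theta$ over $(0,\infty)$ is $2\bigl(\frac1p+\frac1{2-p}\bigr)\mathbb E(u^*)^p$. This proves the second assertion.
\end{proof}

The next lemma is our substitute for the Calder\'on--Zygmund decomposition. Its proof resembles the study of Wasserstein projections under a density constraint in \cite{DMSV}.

\begin{lemma}\label{CZ}
Let $0<t\le1/2$. There exist a probability density $\tilde g$ with $|\tilde g-1|\le t$ and a set $\Omega$ such that $\tilde g=g$ and $\tilde A=A$ a.e.\ outside $\Omega$, and
$$
t\,\gamma(\Omega)\le\int_\Omega|g-1|\,d\gamma .
$$
\end{lemma}

\begin{proof}
The set $\mathcal K$ of probability densities $h$ with $|h-1|\le t$ is weakly compact in $L^2(\gamma)$. Let $\Phi_h$ be the convex potential for $h\in\mathcal K$, normalized by $\int\Phi_hd\gamma=0$. Since $h\ge1/2$, the gradients $\nabla\Phi_h$ are bounded in $L^4(\gamma)$. By Lemma \ref{stab} and the Poincar\'e inequality, $h\mapsto\Phi_h$ is continuous in $L^2(\gamma)$.

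Put $\mathcal C(h)=\int\langle x,\nabla\Phi_h\rangle h\,d\gamma$. The inequality $\langle x,y\rangle\le\Phi_k(x)+\Phi_k^*(y)$ shows that
$$
\mathcal C(h)\le\mathcal C(k)+\int\Phi_k\,(h-k)\,d\gamma,\qquad h,k\in\mathcal K.
$$
So $\mathcal C$ is weakly upper semicontinuous, and $\mathcal C(h)-\int\Phi h\,d\gamma$ attains its maximum on $\mathcal K$ at some $\tilde g$. Given $h\in\mathcal K$, apply the last inequality to $\tilde g$ and $k=\tilde g+s(h-\tilde g)$. Together with maximality it yields $\int(\Phi_k-\Phi)(h-\tilde g)\,d\gamma\le0$. Letting $s\to0$, we get
\begin{equation}\label{var}
\int(\tilde\Phi-\Phi)(h-\tilde g)\,d\gamma\le0,\qquad h\in\mathcal K.
\end{equation}
Choose the additive constant in $\tilde\Phi$ so that both sets $\Omega_\pm=\{\pm(\tilde\Phi-\Phi)>0\}$ have $\gamma$-measure at most $1/2$. Then some $h\in\mathcal K$ equals $1\pm t$ on $\Omega_\pm$. For this $h$ the integrand in \eqref{var} is nonnegative. Hence $\tilde g=1\pm t$ a.e.\ on $\Omega_\pm$.

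Two convex functions have the same gradients and Alexandroff Hessians a.e.\ on the set where they coincide. So $\tilde A=A$ and, by \eqref{eq}, $\tilde g=g$ a.e.\ outside $\Omega=\Omega_+\cup\Omega_-$. Inequality \eqref{area} for $U=\max(\Phi,\tilde\Phi)$ now gives $\tilde\mu(\Omega_+)\le\mu(\Omega_+)$ and $\mu(\Omega_-)\le\tilde\mu(\Omega_-)$. This means that $t\gamma(\Omega_\pm)\le\pm\int_{\Omega_\pm}(g-1)\,d\gamma$.
\end{proof}

\begin{theorem}\label{low}
One has $\mu(N>t)\le C\,\I_1(g)/t$ for all $t>0$, and $\int N^pd\mu\le C_p\I_p(g)$ for $1<p<2$.
\end{theorem}

\begin{proof}
Let $t\le1/2$ and $b=\int_{|g-1|>t/2}|g-1|\,d\gamma$. In Lemma \ref{CZ} we have $t\gamma(\Omega)\le\int_\Omega|g-1|\,d\gamma\le t\gamma(\Omega)/2+b$. Hence $\gamma(\Omega)\le2b/t$ and $\mu(\Omega)\le3b/t$. Lemma \ref{stab}, applied to the pair $\tilde g,1$, gives $\tilde\mu(\tilde N>t)\le Ct^{-2}\int(\tilde g-1)^2d\gamma$. Consequently,
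$$
\mu(N>t)\le\mu(\Omega)+\tilde\mu(\tilde N>t)\le C\int\min\Bigl(\frac{|g-1|}t,\frac{|g-1|^2}{t^2}\Bigr)d\gamma .
$$
By \eqref{poin}, the right side is at most $C\,\I_1(g)/t$, and its integral against $t^{p-1}dt$ over $(0,1/2)$ is at most $C_p\I_p(g)$. The range $1/2\le t\le C_0$ is covered by monotonicity, and the range $t\ge C_0$ by Proposition \ref{large}.
\end{proof}

A weak type bound does not prevent a singular part from appearing in the limit. To exclude it we use one more estimate. Put $\partial^*u=u_{x_1}-x_1u$ and $J(u)=\int_{u>0}(\partial^*u)^2/u\,d\gamma$. Fix a nonnegative $\eta\in C_0^\infty(\R)$ and its primitive $\vartheta$, which is bounded.

\begin{lemma}\label{tail}
Let $g,\tilde g$ be regular and $(1-\eps)\tilde g\le g$, where $0\le\eps\le1/2$. Then, with a constant depending only on $\eta$,
$$
\int_{A_{11}>4t}\eta(T^1)A_{11}\,d\tilde\mu\le C_\eta\bigl(\eps t+J(\tilde g)/t\bigr),\qquad t>0.
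$$
\end{lemma}

\begin{proof}
By \cite[Proposition 2.4]{BK}, the eigenvalues $\kappa_j$ of $\tilde A^{-1}A$ satisfy
$$
\int\sum_j(\kappa_j-1-\log\kappa_j)\,d\tilde\mu\le\int\log(\tilde g/g)\,d\tilde\mu\le2\eps .
$$
On the set $\{A_{11}>4t,\ \tilde A_{11}\le t\}$ the largest $\kappa_j$ is at least $A_{11}/t>4$, so the sum is at least $A_{11}/(4t)$. This set contributes at most $C_\eta\eps t$.

By \eqref{iso} and \eqref{lin}, $\int(\tilde A_{11}^2+\tilde Q_1)\,d\tilde\mu\le J(\tilde g)$. Also $|\partial_{x_1}\tilde A_{11}|\le\tilde A_{11}\tilde Q_1^{1/2}$. Therefore
$$
\int\eta(T^1)A_{11}\tilde A_{11}\,d\tilde\mu=-\int\vartheta(T^1)\Bigl(\partial_{x_1}\tilde A_{11}+\tilde A_{11}\frac{\partial^*\tilde g}{\tilde g}\Bigr)d\tilde\mu\le C_\eta J(\tilde g).
$$
So the set $\{\tilde A_{11}>t\}$ contributes at most $C_\eta J(\tilde g)/t$.
\end{proof}

\section{Higher integrability of $D^2\varphi$}

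Let $2<p<\infty$, $r=p/2$ and $q=r-1$. Denote the eigenvalues of $A$ by $\lambda_j$ and put $N_+^2=\sum_j(\lambda_j-1)_+^2$. Since $N^2\le N_+^2+2E$, the two propositions of this section give
\begin{equation}\label{high}
\int N^p\,d\mu\le C_p\I_p(g).
\end{equation}

\begin{proposition}\label{plus}
One has $\int N_+^p\,d\mu\le C_p\int|\delta K|^pd\mu\le C_p\I_p(g)$.
\end{proposition}

\begin{proof}
The second inequality follows from \eqref{lin} and Lemma \ref{L2}. We prove the first.

\emph{Step 1. The test matrices.} For a parameter $s>0$ consider the following functions of $\lambda>0$:
$$
z=(\lambda-1)_+,\qquad \tau=\frac\lambda{s+\lambda},\qquad f=\frac{z^2}{s+\lambda},\qquad F=\lambda f' .
$$
For $\lambda>1$, with $\sigma=(s+1)/(s+\lambda)\in(0,1)$, we have $F=\tau z(1+\sigma)$ and $F'=1-\sigma^2+2\tau\sigma^2$. Also $\lambda(\tau f)'=\tau F+\tau(1-\tau)f$. Hence, for $\lambda>1$,
\begin{equation}\label{F}
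\tau z\le F\le2\tau z,\qquad \tau\le F'\le2,\qquad 0\le\lambda(\tau f)'\le3\tau^2z .
\end{equation}
Write $z_j,\tau_j$ for the values at $\lambda_j$, and set
$$
M=F(A),\qquad V=s\Tr f(A)=\sum_j(1-\tau_j)z_j^2,
$$
$$
Z=\partial_sV=\sum_j\tau_jf(\lambda_j)=\sum_j\frac{\tau_j^2z_j^2}{\lambda_j}.
$$
As $s$ runs over $(0,\infty)$, the function $V$ increases from $0$ to $N_+^2$. By \eqref{F},
\begin{equation}\label{alg}
sZ\le V,\qquad \sum_j\frac{F(\lambda_j)^2}{\lambda_j}\le4Z,\qquad \Tr MK\ge\max\Bigl(N_+^2-V,\frac12\|M\|_{\HS}^2\Bigr).
\end{equation}
Fix $\eps>0$ and define
$$
\chi(v)=(v+\eps)^q-\eps^q,\qquad \omega=\partial_s\chi(V)=\chi'(V)Z,\qquad a=\sqrt\omega .
$$
Both $M$ and $a$ are locally Lipschitz in $x$, since $F$ and $\sqrt{\tau f}$ are Lipschitz in $\lambda$.

\emph{Step 2. Their derivatives.} At a given point choose an orthonormal basis that diagonalizes $A$, and put $c_{ijk}=\Phi_{x_ix_jx_k}/\sqrt{\lambda_i\lambda_j\lambda_k}$. Let $F_{jk}\in[0,2]$ be the divided difference of $F$ at $\lambda_j,\lambda_k$, with the convention $F'(1)=0$. Then almost everywhere
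$$
\partial_{x_i}M_{jk}=F_{jk}\Phi_{x_ix_jx_k}.
$$
For smooth $F$ this is the usual formula. To handle the corner at $1$, consider a density point of a set $\{\dim\ker K=m\}$ that belongs to this set. Near it, let $\Pi$ be the smooth spectral projection corresponding to the $m$ eigenvalues of $A$ close to $1$. At this point $K\Pi$ vanishes together with its derivative, hence so does $M\Pi$. Thus $F$ may be replaced by a smooth function vanishing near $1$.

Put $R=\sum_{i,j,k}F_{jk}\lambda_kc_{ijk}^2$. By \eqref{F}, $R\ge\sum_{\lambda_j>1}\sum_i\tau_j\lambda_jc_{ijj}^2$. If $h\in C^1$ vanishes on $(0,1]$, the Cauchy inequality gives
$$
\Gamma(\Tr h(A))=\sum_i\Bigl(\sum_j\lambda_jh'(\lambda_j)c_{ijj}\Bigr)^2\le R\sum_j\frac{\lambda_jh'(\lambda_j)^2}{\tau_j}.
$$
Taking $h=sf$ and $h=\tau f$, we get $\Gamma(V)\le4sVR$ and $\Gamma(Z)\le9ZR$. Since $sZ\le V$, it follows that
\begin{equation}\label{om}
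Z\,\Gamma(\log\omega)\le(3+2|q-1|)^2R\qquad\text{on }\{Z>0\}.
\end{equation}
On $\{Z=0\}$ the functions $a$ and $M$ vanish, and so do their derivatives almost everywhere.

\emph{Step 3. Two applications of \eqref{iso}.} Let $G=\Tr MK+R$. We have
\begin{multline*}
\sum_{i,j,k}\partial^i(aM_{jk})\,\partial^j(aM_{ik})=\omega\sum_{i,j,k}F_{jk}F_{ik}\lambda_kc_{ijk}^2\\
+\sum_{i,j}\frac{\omega_{x_i}}{\sqrt{\lambda_i}}F(\lambda_j)F_{ij}c_{ijj}+|MA^{-1}\nabla a|^2 .
\end{multline*}
The first term on the right is at most $2\omega R$. By \eqref{alg} and the symmetry of $c_{ijk}$,
$$
\sum_i\Bigl(\sum_jF(\lambda_j)F_{ij}c_{ijj}\Bigr)^2\le8Z\sum_{i,j}F_{ij}\lambda_jc_{ijj}^2\le8ZR .
$$
So, by \eqref{om}, the second term is at most $C_p\omega R$. The third is at most $4Z\Gamma(a)\le C_p\omega R$. Applying \eqref{iso} to the columns of $aM$, we obtain
$$
\int\bigl(|\delta(aM)|^2+|MA^{-1}\nabla a|^2\bigr)d\mu\le C_p\int\omega G\,d\mu .
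$$

Next apply \eqref{iso} to the columns of $\omega M$ and $K$. Since $F=\lambda f'$,
$$
\sum_{i,j,k}\partial^i(\omega M_{jk})\,\partial^jK_{ik}=\omega R+\Gamma(\omega,V)/s .
$$
Also $\delta(\omega M)=a\bigl(\delta(aM)+MA^{-1}\nabla a\bigr)$. Therefore
\begin{multline}\label{key}
\int\Bigl(\omega G+\frac{\Gamma(\omega,V)}s\Bigr)d\mu=\int\langle\delta(\omega M),\delta K\rangle\,d\mu\\
\le\frac12\int\omega G\,d\mu+C_p\int\omega|\delta K|^2d\mu .
\end{multline}

\emph{Step 4. Integration in $s$.} The term with $\Gamma$ becomes nonnegative after integration in $s$. Indeed,
$$
\frac{\Gamma(\omega,V)}s=\partial_s\Bigl(\frac{\chi'(V)\Gamma(V)}{2s}\Bigr)+\frac{\chi'(V)\Gamma(V)}{2s^2}\Bigl(1+(q-1)\frac{sZ}{V+\eps}\Bigr),
$$
and the last bracket is nonnegative because $q>0$ and $sZ\le V$. Since $A$ is bounded, $|\nabla V|=O(\min(s,1))$ and $\omega+|\nabla\omega|=O((1+s)^{-2})$, with constants of polynomial growth in $x$. So there are no boundary terms and Fubini's theorem applies.

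We have $\int_0^\infty\omega\,ds=\chi(N_+^2)$ and, by \eqref{alg},
$$
\int_0^\infty\omega G\,ds\ge\int_0^{N_+^2}(N_+^2-v)\chi'(v)\,dv=\int_0^{N_+^2}\chi(v)\,dv .
$$
Integrating \eqref{key} in $s$ and letting $\eps\to0$, we get $\int N_+^pd\mu\le C_p\int N_+^{p-2}|\delta K|^2d\mu$. H\"older's inequality completes the proof.
\end{proof}

\begin{proposition}\label{minus}
One has $\int E^r d\mu\le C_p\I_p(g)$ and $\int|\ell|^rd\mu\le C_p(1+\I_p(g))$.
\end{proposition}

\begin{proof}
We first estimate the tails of $w$. By \eqref{poin},
\begin{equation}\label{wm}
\mu(w>1)+\int_{w<-1}|w|^{r^2/q}\,d\mu\le C_p\I_p(g).
\end{equation}
For $t\ge e$ we have $\gamma(g>t)\le1/t$. By the Gaussian isoperimetric inequality, the Gaussian perimeter of $\{g>t\}$ is then at least $C^{-1}\gamma(g>t)\sqrt{\log t}$. The coarea formula gives
$$
\int_{w>2}w^rd\mu\le C_p\int_e^\infty(\log t)^r\gamma(g>t)\,dt\le C_p\int_{w>1}w^{(p-1)/2}|\nabla w|\,d\mu .
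$$
By Young's inequality and \eqref{wm},
\begin{equation}\label{wp}
\int_{w>1}w^r\,d\mu\le C_p\I_p(g).
\end{equation}

From \eqref{lin} we find
$$
L\Delta\varphi=\Delta w+\sum_kQ_k+\Tr(A^2-I),
$$
$$
L\langle x,\nabla\varphi\rangle=\langle x,\nabla w\rangle-|\nabla\varphi|^2+2\Tr(I-A^{-1}).
$$
Since $\lambda^2-3+2/\lambda\ge2(\lambda-1-\log\lambda)$, subtraction gives $L\ell\ge\mathcal Lw+2E$. Thus, for locally Lipschitz $\psi\ge0$ with gradient of polynomial growth,
\begin{equation}\label{test}
\int\bigl(2\psi E+\Gamma(\psi,\ell)\bigr)d\mu\le\int\bigl(\psi|\nabla w|^2+\langle\nabla\psi,\nabla w\rangle\bigr)d\mu .
\end{equation}

Take first $\psi=h(E)$ with $h(t)=(\min(t,1)+\eps)^q$. As $\ell=E+w$,
\begin{align*}
\langle\nabla\psi,\nabla w\rangle-\Gamma(\psi,\ell)&=h'(E)\bigl(\langle\nabla E,A^{-1}K\nabla w\rangle-\Gamma(E)\bigr)\\
&\le\tfrac14h'(E)\,\|A^{-1}K^2\|\,|\nabla w|^2,
\end{align*}
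where $\|\cdot\|$ is the operator norm. On $\{E\le1\}$ we have $\|A^{-1}K^2\|\le CE$. Hence $\int\psi E\,d\mu\le C_p\int\psi|\nabla w|^2d\mu$. Letting $\eps\to0$ and using H\"older's inequality, we obtain
\begin{equation}\label{Es}
\int\min(E,1)^r\,d\mu\le C_p\I_p(g).
\end{equation}
In particular, $\mu(\ell>2)\le\mu(E>1)+\mu(w>1)\le C_p\I_p(g)$.

Now take $\psi=h(\ell)$ with $h(t)=(t_+^q-2^q)_+$. Then
$$
\langle\nabla\psi,\nabla w\rangle-\Gamma(\psi,\ell)\le\tfrac14h'(\ell)\|A\|\,|\nabla w|^2 .
$$
On $\{\ell>2\}$ we have $\|A\|\le2+2E\le3\ell+2w_-$ and $\ell^{q-1}w_-\le\ell^q+w_-^r$. On the same set $2\psi E=2\psi(\ell-w)\ge\ell^r-C_p(1+w_+^r)$. So \eqref{test} and Young's inequality give
$$
\int_{\ell>2}\ell^r\,d\mu\le C_p\int_{\ell>2}\bigl(1+w_+^r+w_-^{r^2/q}+|\nabla w|^p\bigr)d\mu\le C_p\I_p(g),
$$
where we used \eqref{wm} and \eqref{wp}. Since $E\le\ell_++w_-$, this bound, \eqref{wm} and \eqref{Es} prove the first assertion. The second follows from $\ell=w+E$.
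\end{proof}

\section{Infinite-dimensional case}

Now $\gamma$ is the standard Gaussian measure on $\R^\infty$. A density is called regular if it is a regular density in the variables $x_1,\ldots,x_d$ for some $d$. Objects associated with a density $g_n$ carry the index $n$. We denote by $\mathbb E^m$ the conditional expectation given $x_1,\ldots,x_m$.

\begin{proposition}\label{limit}
Let regular densities $g_n$ converge to $g$ in $L^1(\gamma)$. Then $\nabla\varphi_n$, $K_n$ and $\ell_n$ converge in $\mu$-measure, the first in the norm of $H$ and the second in the Hilbert--Schmidt norm. The limits $\nabla\varphi$, $K$, $\ell$ depend only on $g$, and
\begin{equation}\label{MAK}
g={\det}_2(I+K)\exp\bigl(\ell-|\nabla\varphi|^2/2\bigr)\qquad\mu\text{-a.e.}
\end{equation}
The mapping $T=I+\nabla\varphi$ takes $\mu$ to $\gamma$. It is optimal if the cost is finite.
\end{proposition}

\begin{proof}
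We have $\mu_n\to\mu$ in variation and $\sqrt{g_n}\to\sqrt g$ in $L^2(\gamma)$. Apply Lemma \ref{stab} to $g_n,g_m$, regarded as functions on a common space $\R^d$. With $\eps=1$ and $m$ large and fixed, it shows that the sequence $N_n+|\nabla\varphi_n|$ is bounded in $\mu$-measure. With small $\eps$ it then shows that the three sequences are Cauchy in $\mu$-measure. Interlacing two approximations proves that the limits depend only on $g$. Equality \eqref{MAK} follows from \eqref{eq} and the continuity of $\det_2$. The relation $\mu_n\circ T_n^{-1}=\gamma$ also passes to the limit.

Suppose that the Kantorovich distance $W_2(\mu,\gamma)$ is finite. Choose $g_n$ on $\R^n$ within $1/n$ of $\mathbb E^ng$, both in $L^1$ and in the distance $W_2$. Projections do not increase $W_2$, so Fatou's lemma gives $\int|\nabla\varphi|^2d\mu\le W_2(\mu,\gamma)^2$.
\end{proof}

We write $A=I+K$. It remains to identify $K$ and $\ell$ as derivatives.

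\begin{lemma}\label{series}
The sums $\ell^{(m)}=\sum_{i\le m}(K_{ii}-x_i\varphi_{x_i})$ converge to $\ell$ in $\mu$-measure.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the first $m$ coordinates and $P'=I-P$. Put
\begin{align*}
\Lambda&={\det}_2(I+PKP)\exp\bigl(\ell^{(m)}-|P\nabla\varphi|^2/2\bigr),\\
\Lambda'&={\det}_2(I+P'KP')\exp\bigl(\ell-\ell^{(m)}-|P'\nabla\varphi|^2/2\bigr),
\end{align*}
and define $\Lambda_n,\Lambda_n'$ in the same way for $g_n$. Apply \eqref{area} to $\Phi_n$ in each of the two groups of variables, keeping the other group fixed. This gives $\int\Lambda_nd\gamma\le1$ and $\int\Lambda_n'\,\mathbb E^mg\,d\gamma\le1$. By Fatou's lemma, the $\mu$-integrals of $U_m=\Lambda/g$ and $U_m'=\Lambda'\,\mathbb E^mg/g$ are at most $1$.

By \eqref{MAK} and martingale convergence, $U_mU_m'\to1$ $\mu$-a.e. Fatou's lemma now shows that $\int(\sqrt{U_m}-\sqrt{U_m'})^2d\mu\to0$. Hence $U_m\to1$ in $\mu$-measure, which by \eqref{MAK} is the assertion.
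\end{proof}

Let $\eta,\vartheta,\partial^*$ and $J$ be as in Lemma \ref{tail}. Recall that $\partial^*$ is bounded from $W^{1,1}(\gamma)$ to $L^1(\gamma)$, and that the derivatives of a Sobolev function vanish a.e.\ on its zero set.

\begin{lemma}\label{mass}
If $g\in W^{1,1}(\gamma)$, then $-\int\vartheta(T^1)\,\partial^*g\,d\gamma\le\int\eta(T^1)A_{11}\,d\mu$.
\end{lemma}

\begin{proof}
Let $\nu$ be the product of Lebesgue measure in $x_1$ and the Gaussian measure in the other variables. Then $\gamma=\varrho_1\cdot\nu$, where $\varrho_1$ is the Gaussian density of $x_1$.

Suppose that $0\le u\le g$, that $u$ is locally absolutely continuous in $x_1$ with $J(u)<\infty$, and that $\eps=\int(g-u)\,d\gamma\le1/2$. We have $J(u)=4\|\partial_{x_1}\sqrt{u\varrho_1}\|_{L^2(\nu)}^2$. Approximating $\sqrt{u\varrho_1}$ and this derivative in $L^2(\nu)$, we find regular densities $\tilde g_n$ such that $u_n=(1-\eps)\tilde g_n$ satisfy
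$$
u_n\to u,\quad \partial^*u_n\to\partial^*u\quad\text{in }L^1(\gamma),\qquad J(u_n)\to J(u).
$$
Choose them together with regular densities $v_n$ in the same variables such that $\eps v_n\to g-u$ in $L^1(\gamma)$, and put $g_n=u_n+\eps v_n$. In the identity
$$
-\int\vartheta(T_n^1)\,\partial^*u_n\,d\gamma=\int\eta(T_n^1)(A_n)_{11}u_n\,d\gamma
$$
we estimate the part where $(A_n)_{11}>4t$ by Lemma \ref{tail}. The remaining part is at most $\int\eta(T_n^1)\min((A_n)_{11},4t)\,d\mu_n$. Passing to the limit and optimizing in $t$, we obtain
\begin{equation}\label{u}
-\int\vartheta(T^1)\,\partial^*u\,d\gamma\le\int\eta(T^1)A_{11}\,d\mu+C_\eta\sqrt{\eps J(u)} .
\end{equation}

We now construct suitable functions $u$. Take a version of $\rho=g\varrho_1$ that is absolutely continuous in $x_1$. Its derivative $\rho'=\varrho_1\partial^*g$ belongs to $L^1(\nu)$. For $s,h>0$ put
$$
m_s(x)=\min_{|t|\le s}\rho(x+te_1),\qquad \rho_h=\frac2{h^2}\int_0^hs\,m_s\,ds,
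$$
$$
B_h(x)=\frac1h\int_{-h}^h|\rho'(x+te_1)|\,dt .
$$
As $h\to0$, $B_h\to2|\rho'|$ a.e.\ and in $L^1(\nu)$. The minimum of $\rho$ over an interval is absolutely continuous in the endpoints, nondecreasing in the left one and nonincreasing in the right one. Hence $|\partial_{x_1}m_s|\le|\partial_sm_s|$. Moreover,
$$
0\le\rho-\rho_h\le\int_0^h|\partial_sm_s|\,ds\le hB_h,\qquad \int_0^hs^2|\partial_sm_s|\,ds\le h^2\rho_h .
$$
It follows that $|\rho_h'|\le2B_h$ and, by the Cauchy inequality, $h|\rho_h'|^2\le4B_h\rho_h$.

The functions $h|\rho_h'|^2/\rho_h$, set equal to zero where $\rho_h=0$, are therefore bounded by $4B_h$. They tend to zero a.e., since $\rho_h\to\rho$ and $\rho_h\le\rho$. So they tend to zero in $L^1(\nu)$. For $u=\rho_h/\varrho_1$ this means that $hJ(u)\to0$, while $\eps\le2h\|\rho'\|_{L^1(\nu)}$. Finally, $\rho_h'\to\rho'$ weakly in $L^1(\nu)$, because $|\rho_h'|\le2B_h$ and $\rho_h\to\rho$. Letting $h\to0$ in \eqref{u} completes the proof.
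\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $1\le p<\infty$ and $\I_p(g)<\infty$, so that $g^{1/p}\in W^{p,1}(\gamma)$. Approximating $g^{1/p}$ in this space, we find regular densities $g_n\to g$ in $W^{1,1}(\gamma)$ with $\I_p(g_n)\to \I_p(g)$. The finite-dimensional estimates pass to the limit by Proposition \ref{limit} and Fatou's lemma. Theorem \ref{low}, Lemma \ref{L2} and \eqref{high} give \eqref{weak} and \eqref{strong} with $K$ in place of $D^2\varphi$.

For $1<p\le2$ we also have $\sup_n\int\Theta_n^p\,d\mu_n<\infty$, by Proposition \ref{large} and Lemma \ref{L2}. Since $|\ell|\le\Theta(1+\Theta)$, this gives $|\nabla\varphi|\in L^p(\mu)$ and $\ell\in L^{p/2}(\mu)$. For $p>2$ these inclusions follow from Lemma \ref{L2} and Proposition \ref{minus}.

Let us show that $K=D^2\varphi$ in the local Sobolev sense. The nonnegative functions $\eta(T_n^1)(A_n)_{11}g_n$ converge in measure on $\{g>0\}$ to $\eta(T^1)A_{11}g$. Their integrals with respect to $\gamma$ equal $-\int\vartheta(T_n^1)\partial^*g_n\,d\gamma$ and tend to $-\int\vartheta(T^1)\partial^*g\,d\gamma$. By Lemma \ref{mass} and the lemmas of Fatou and Scheff\'e, these functions converge in $L^1(\gamma)$, the limit being zero on $\{g=0\}$. The same is true for every other coordinate. Given $\zeta\in C_0^\infty(\R^m)$, we can choose $\eta$ so that, for $i,j\le m$,
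$$
|(\partial_j\zeta)(T_n)(A_n)_{ij}|\le\eta(T_n^i)(A_n)_{ii}+\eta(T_n^j)(A_n)_{jj}.
$$
Hence $(\partial_j\zeta)(T_n)(A_n)_{ij}g_n\to(\partial_j\zeta)(T)A_{ij}g$ in $L^1(\gamma)$. We can therefore pass to the limit in \eqref{sob}, written for $\zeta(T_n)$ and $g_n$. Thus $K=D^2\varphi$. By Lemma \ref{series}, $\ell=\mathcal L\varphi$, and \eqref{MAK} becomes \eqref{MA}.

In proving \eqref{div} we may assume that $1<p\le2$. The identity holds for $g_n$ and $\chi_n=\xi\zeta(|\nabla\varphi_n|^2)$. Its first two integrands are bounded by a constant times $1+\Theta_n$, so their integrals converge by uniform integrability. In the last integral $\chi_n\nabla\varphi_n$ is uniformly bounded and $\nabla g_n\to\nabla g$ in $L^1(\gamma)$. This proves \eqref{div}.
\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)} and {\rm(iii)}]
The examples depend on one variable. Let $\mu$ have Lebesgue density $\rho$ and distribution function $F$. Then $T'=\rho/\varrho(T)$, and $\varrho(T)\sim F\sqrt{2\log(1/F)}$ as $F\to0$.

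Let $\rho$ be supported on $[0,1]$, smooth and positive inside, and equal to $(1-x)^{p}$ near $1$. Near $0$ let $\rho$ be either $(\log\frac1x)^{-1/2}$ or $x^\alpha$ with $\alpha>p-1$. In both cases $T'\asymp x^{-1}(\log\frac1x)^{-1/2}$ as $x\to0$. In the first case $g\in W^{1,1}(\gamma)$ and $T'\notin L^1(\mu)$. In the second $\I_p(g)<\infty$ and $T'\notin L^s(\mu)$ for $s>\alpha+1$.

Now let $\rho=c(1+x^2)^{-(1+\alpha)/2}$ with $\alpha>p$. Then $g'/g=x+O(1)$, so $\I_p(g)<\infty$. On the other hand, $\mathcal L\varphi\ge\log g\sim x^2/2$, so $\mathcal L\varphi\notin L^{\alpha/2}(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
Fix $n$, let $k_j=4^{n-j}$ for $1\le j\le n$, and write $x=(x^1,\ldots,x^n)$ with $x^j\in\R^{k_j}$. The dimension is less than $4^n$. Put
$$
B_jx=(x^1/k_1,\ldots,x^j/k_j,0,\ldots,0),\qquad u_j=\sqrt{1+|B_jx|^2},\qquad u_0=1,
$$
$$
\Psi=\sum_jk_j^{3/2}u_j,\qquad H_j=k_j^{3/2}D^2u_j=\frac{k_j^{3/2}}{u_j}\bigl(B_j^2-\nabla u_j\otimes\nabla u_j\bigr)\ge0 .
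$$
The matrix $D^2\Psi(0)$ is diagonal and is at least $k_j^{-1/2}$ on the $j$th block. So $\|D^2\Psi(0)\|_{\HS}\ge\sqrt n$. We claim that, for all $\eps>0$ and with $C$ independent of $n$,
\begin{equation}\label{claim}
|D^2\Psi\,\nabla\Psi|\le C,\qquad |\nabla\log\det(\eps I+D^2\Psi)|\le C .
\end{equation}

The numbers $b_i=|x^i|/(k_iu_i^2)$ satisfy $\sum_ib_i^2=\sum_i(u_i^2-u_{i-1}^2)/u_i^4\le1$. If $|t_j|\le2k_j$, then the $i$th block of $\sum_jt_j\nabla\log u_j$ has norm at most $3b_i$. Thus
\begin{equation}\label{comb}
\Bigl|\sum_jt_j\nabla\log u_j\Bigr|\le3\qquad\text{whenever }|t_j|\le2k_j .
\end{equation}

The $i$th block of $\nabla\Psi$ is $\sigma_ix^i$, where $\sigma_i=k_i^{-2}\sum_{j\ge i}k_j^{3/2}/u_j\le\frac87k_i^{-1/2}/u_i$. Hence $|\langle\nabla u_j,\nabla\Psi\rangle|\le|B_j\nabla\Psi|\le2k_j^{-1/2}$. We have
$$
D^2\Psi\,\nabla\Psi=(\sigma_i^2x^i)_{i\le n}-\sum_jk_j^{3/2}\langle\nabla u_j,\nabla\Psi\rangle\nabla\log u_j .
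$$
Since $\sigma_i^2|x^i|\le2b_i$, the first bound in \eqref{claim} follows from \eqref{comb}.

Let $P=\eps I+D^2\Psi$ and $t_j=\Tr(P^{-1}H_j)$. For a unit vector $h$,
\begin{equation}\label{det}
\partial_h\log\det P=-\sum_jt_j\,\partial_h\log u_j-2\sum_ju_j^{-1}\langle P^{-1}H_jh,\nabla u_j\rangle .
\end{equation}
The function $u_j$ is the Euclidean norm of $(u_{j-1},x^j/k_j)$. So $H_j=\frac{u_{j-1}}{8u_j}H_{j-1}+S_j$, where $H_0=0$, $0\le S_j\le P$, and $S_j$ has rank at most $k_j$. Therefore $t_j\le t_{j-1}/8+k_j$, and $t_j\le2k_j$ by induction. By \eqref{comb}, the first sum in \eqref{det} is at most $3$ in absolute value.

Next, $H_j\le P$ and $\nabla u_j\otimes\nabla u_j\le u_j^3D^2u_j$. It follows that
$$
\langle P^{-1}H_jh,H_jh\rangle\le k_j^{3/2}u_j^{-1}|B_jh|^2,\qquad \langle P^{-1}\nabla u_j,\nabla u_j\rangle\le k_j^{-3/2}u_j^3 .
$$
So the $j$th term of the second sum in \eqref{det} is at most $|B_jh|\le1/k_j$ in absolute value. This proves \eqref{claim}.

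Now let $\varphi(x)=\eps\Psi(x/\eps)$ and define $g$ by \eqref{MA}. The mapping $I+\nabla\varphi$ is a diffeomorphism and the gradient of a convex function, so it is the optimal transportation of $g\cdot\gamma$ to $\gamma$. With $y=x/\eps$,
$$
\log g=\log\det\bigl(I+\eps^{-1}D^2\Psi(y)\bigr)-\tfrac12|\nabla\Psi(y)|^2-\eps\langle y,\nabla\Psi(y)\rangle .
$$
The function $\langle y,\nabla\Psi\rangle=\sum_jk_j^{3/2}(u_j-1/u_j)$ is Lipschitz with some constant $C(n)$. By \eqref{claim}, $|\nabla g/g|\le C/\eps+C(n)$, whereas the continuous function $\|D^2\varphi\|_{\HS}$ is at least $\sqrt n/\eps$ at the origin. Letting $\eps\to0$, we obtain $C_\infty\ge\sqrt n/C$.
\end{proof}

\end{document}
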